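# Dynamics of concentration in a sexual population structured by age and a phenotypic trait, with a general ecological feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a population structured by age and by a multidimensional trait. A fraction $s>0$ of the births is sexual and follows the infinitesimal model, and the other births are clonal with small mutations. The birth and death rates depend on the age, the trait and the state of the population, so that the ecological dynamics may be periodic or chaotic. In the regime of small variance, we prove that the population concentrates with a Gaussian profile and that its trait obeys the canonical equation of adaptive dynamics. The fitness is a Lyapunov exponent, averaged over an invariant measure of the resident dynamics. When sex is frequent enough, this holds for all times, with no concavity or stability assumption. For any $s\in(0,1)$ and a stable uniquely ergodic resident attractor, we prove that the tails of the population solve a Hamilton–Jacobi equation with a nonlocal obstacle. This equation gives a time of validity for the canonical equation and a critical rate of sex.

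**AMS Class. No:** 35B25, 35F21, 35Q92, 49L25, 92D15.

## 1. Introduction

Adaptive dynamics rests on two principles. The fitness of a rare trait is its Lyapunov exponent in the environment created by the resident population [20], and the resident trait moves along the gradient of this fitness [7, 9, 18]. Both are meant to hold for any life history and any ecology. This paper derives them from a renewal equation. For $x\ge0$ and $y\in\mathbb R^n$, we study the limit $\epsilon\to0$ in

$$
\begin{cases}
\epsilon\partial_t m_\epsilon+\partial_x m_\epsilon+d(x,y,I_\epsilon(t))\,m_\epsilon=0,\\[1mm]
m_\epsilon(t,0,\cdot)=\mathcal N_\epsilon[B_\epsilon(t)],\qquad B_\epsilon(t,y)=\int b(x,y,I_\epsilon(t))\,m_\epsilon\,dx,\\[1mm]
I_\epsilon(t)=\iint\psi(x,y)\,m_\epsilon\,dx\,dy,\qquad m_\epsilon(0)=m_\epsilon^0 .
\end{cases}\tag{1}
$$

Here $m_\epsilon$ is the density of individuals of age $x$ and trait $y$. The environment $I_\epsilon$ takes values in a Banach space. This covers any number of resources, competition kernels and cannibalism.

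The operator $\mathcal N_\epsilon$ describes inheritance. Write $B=\beta\gamma$, where $\gamma$ is a probability measure. Take independent variables $Y_1,Y_2$ of law $\gamma$, $\zeta$ of law $M$, and $\xi$ centered Gaussian with covariance $\frac\epsilon2\mathrm{Id}$. Then

$$
\int\varphi\,d\mathcal N_\epsilon[B]=\beta\big[(1-s)\,\mathbb E\varphi(Y_1-\epsilon\zeta)+s\,\mathbb E\varphi(Y)\big],\qquad Y=\frac{Y_1+Y_2}2+\xi. \tag{2}
$$

The first term is clonal birth with mutation kernel $M$. The second is Fisher's infinitesimal model [4]. Any other nondegenerate covariance of $\xi$ reduces to this one by a linear change of $y$.

Nordmann, Perthame and Taing [23] introduced the case $s=0$, with a competition that adds the total population to the death rate. They proved concentration without mutations and identified the effective Hamiltonian, in the spirit of [8]. Mutations were then treated in [22]. With this competition, the environment only shifts an eigenvalue, and evolution optimizes a fixed function. Méléard and Tran [19] derived a canonical equation with age for rare mutations, when the resident reaches an equilibrium. Lam, Lou and Perthame [17] treated a spatial structure under a convexity assumption. However, when competition depends on age, the resident solves a Gurtin–MacCamy equation [14] and may oscillate. There is then no stationary eigenproblem to work with.

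For $s=1$, concentrated steady states are studied in [6, 16], and the evolution problem in [13, 24]. These works have no age variable and at most a uniform competition. The two evolution results concern a scalar trait, and they require a compatibility condition between the resident and all other traits. Stationary states with age are constructed in [5]. The model without variance is studied in [11], where a clonal birth rate is also allowed.

Our first result, Theorem 3.1, establishes the canonical equation for (1) with a general feedback. To our knowledge, it is the first such derivation from an age-structured equation in which the resident need not be at equilibrium. Our second result, Theorem 4.1, gives the logarithmic limit of the population for every $s\in(0,1)$. It solves

$$
\min\{\partial_tu-H(t,y,\nabla u),\;u-\mathcal Tu\}=0,\qquad \mathcal Tu(y)=\sup_{y_1,y_2}\Big[u(y_1)+u(y_2)-\big|y-\tfrac{y_1+y_2}2\big|^2\Big].
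$$

The Hamiltonian $H$ extends that of [23] to fluctuating environments, and sex enters through the obstacle.

We weight individuals by a time-dependent reproductive value, as is done with Floquet bundles in [2, 17]. Normalized at birth, this weight turns (1) into a conservative renewal equation with an age-independent selection term, whatever the ecology. The main estimate is an exponential moment whose weight is truncated at a moving level. It needs no compatibility condition, and it also provides the barrier that identifies the solution of the obstacle problem. We borrow the dissipation of the variance from [13], the use of Hermite polynomials from [16], and averaging by invariant measures from [1]. The operator $\mathcal T$ appears in the formal stationary analysis of [12].

Section 2 contains the assumptions. Section 3 treats the canonical equation and Section 4 the Hamilton–Jacobi equation. Examples follow in Section 5, and two technical proofs are placed in the appendices.

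## 2. Assumptions

*Regularity of the coefficients.* The function $\psi$ is bounded and Lipschitz. The probability measure $M$ is centered and compactly supported, and $M=\delta_0$ is allowed. The following properties hold uniformly for $I$ in bounded sets. The rates $b,d$ are Lipschitz in $I$. Their derivatives $\partial_x^i\partial_y^j$, for $0\le i\le1$ and $0\le|j|\le2$, are bounded and continuous. For some $b_0>0$ and some nonnegative $d_1\in L^1(\mathbb R_+)$,

$$
b\ge b_0,\qquad d(x,y,I)\le d(x',y,I)+d_1(x)\quad\text{for }x\le x'. \tag{3}
$$

Thus mortality does not decrease with age, up to an integrable excess. We also assume that there are $0<\rho_m<\rho_M$ such that, if $I=\int\psi\,dm$ for a nonnegative measure $m$ of mass $\rho$,

$$
b-d\ge0\ \text{ when }\rho\le\rho_m,\qquad b-d\le0\ \text{ when }\rho\ge\rho_M. \tag{4}
$$

*Conditions on the initial data.* Denote by $q_\epsilon(t)$ and $\mu_\epsilon(t)$ the marginals of $m_\epsilon(t)$ in age and in trait. Set $\vartheta(y)=\sqrt{1+|y|^2}-1$. We assume that $m^0_\epsilon\ge0$ is integrable with mass in $[\rho_m,\rho_M]$, and that, for some $a_0>0$ and $y^0_\epsilon\to y^0$,

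$$
\int e^{a_0\vartheta(y-y^0_\epsilon)/\epsilon}\,\mu_\epsilon(0,dy)\le C,\qquad q_\epsilon(0)\to q^0\ \text{ narrowly}. \tag{5}
$$

The data need not be Gaussian, nor at ecological equilibrium. For fixed $\epsilon$, the usual fixed point argument gives a unique nonnegative solution and propagates exponential moments. By (4), its mass stays in $[\rho_m,\rho_M]$. From now on, $I$ ranges over the environments generated by measures with such a mass.

*Some notations.* The population is **concentrated on $[0,T]$** if there are $a,C>0$ and curves $y_\epsilon$ such that, for small $\epsilon$,

$$\int e^{a\vartheta(y-y_\epsilon(t))/\epsilon}\,\mu_\epsilon(t,dy)\le C,\qquad 0\le t\le T .$$

The function $\vartheta$ is convex and $1$-Lipschitz, with $D^2\vartheta\le \mathrm{Id}$ and $|\nabla\vartheta|^2\le2\vartheta\le|y|^2$. Taylor's formula gives

$$
\vartheta\Big(\frac{y_1+y_2}2+\xi\Big)\le\frac34\big(\vartheta(y_1)+\vartheta(y_2)\big)+\frac32|\xi|^2. \tag{6}
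$$

Also $\vartheta(y)/\epsilon\ge\vartheta(y/\sqrt\epsilon)$ for $\epsilon\le1$. Hence concentration bounds all moments of $(y-y_\epsilon)/\sqrt\epsilon$.

## 3. The canonical equation

Let $\mathcal X$ be the set of nonnegative measures on $\mathbb R_+$ with mass in $[\rho_m,\rho_M]$, with the bounded Lipschitz norm. A resident population of trait $y$ solves

$$
\partial_\tau q+\partial_xq+d(x,y,I)q=0,\qquad q(\tau,0)=\int b(x,y,I)\,q\,dx,\qquad I(\tau)=\int\psi(x,y)\,q\,dx. \tag{7}
$$

This defines a semiflow $S^y_\tau$ on $\mathcal X$. We write $I^{y,q}$ for the environment along the orbit of $q$. On bounded time intervals, both are Lipschitz in $(y,q)$, by duality and Gronwall's lemma (see [15]).

Given a continuous environment $I$ on $[0,L]$, a trait $y$ and $\eta>0$, let $U(\tau,x)$ solve

$$
\partial_\tau U+\partial_xU-dU+\eta\,b\,U(\tau,0)=0,\qquad U(L,\cdot)=1. \tag{8}
$$

Set $\lambda_L(y,\eta;I)=L^{-1}\ln U(0,0)$. This is the mean growth rate of a lineage of trait $y$ whose fertility is multiplied by $\eta$. If $\nu$ is an invariant probability measure of $S^{y'}$, the **invasion exponent** is

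$$
\lambda(y,\eta;y',\nu)=\lim_{L\to\infty}\int\lambda_L(y,\eta;I^{y',q})\,\nu(dq). \tag{9}
$$

We show in Section 3.1 that the limit exists and is $C^{1,1}$ in $y$.

**Theorem 3.1.** *Let $0<s\le1$, under the assumptions of Section 2.*

*(i) The population is concentrated on $[0,T]$ for some $T>0$. If $(1-s)\sup b<\inf d$, it is concentrated on $[0,T]$ for every $T$.*

*Suppose now that it is concentrated on $[0,T]$. Then the curves $y_\epsilon$ can be chosen uniformly Lipschitz, and the following holds.*

*(ii) For every polynomial $P$, with $G$ a standard Gaussian vector, there are $C,c>0$ such that*

$$\int\Big|\int P\Big(\frac{y-y_\epsilon(t)}{\sqrt\epsilon}\Big)m_\epsilon\,dy-q_\epsilon(t,x)\,\mathbb EP(G)\Big|\,dx\le C\big(\sqrt\epsilon+e^{-ct/\epsilon}\big).$$

*(iii) Every sequence $\epsilon\to0$ has a subsequence along which $y_\epsilon\to\bar y$ uniformly and $dt\,\delta_{q_\epsilon(t)}\rightharpoonup dt\,\nu_t$. For almost every $t$, the measure $\nu_t$ is invariant under $S^{\bar y(t)}$, and*

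$$
\dot{\bar y}(t)=\nabla_y\lambda\big(y,1;\bar y(t),\nu_t\big)\big|_{y=\bar y(t)},\qquad\bar y(0)=y^0. \tag{10}
$$

Equation (10) closes when the resident follows a stable equilibrium, a stable cycle or, more generally, a uniquely ergodic attractor.

**Assumption (S).** For $y$ in an open set $O\ni y^0$, there is a compact $S^y$-invariant set $\mathcal A(y)\subset\mathcal X$. It depends continuously on $y$ in the Hausdorff distance, and it carries exactly one invariant probability measure $\nu^y$. For every compact $O'\subset O$, there is $\delta>0$ such that

$$\sup\big\{\operatorname{dist}(S^y_\tau q,\mathcal A(y)):\ y\in O',\ \operatorname{dist}(q,\mathcal A(y))\le\delta\big\}\xrightarrow[\tau\to\infty]{}0 .$$

The orbit $S^{y^0}_\tau q^0$ tends to $\mathcal A(y^0)$. Finally, with $\lambda(y,\eta;y')=\lambda(y,\eta;y',\nu^{y'})$, the problem

$$
\dot{\bar y}=\nabla_y\lambda(y,1;\bar y)\big|_{y=\bar y},\qquad\bar y(0)=y^0, \tag{11}
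$$

has a unique solution in $O$, with maximal interval $[0,T_0)$.

**Theorem 3.2.** *Assume also (S). If the population is concentrated on $[0,T]$ with $T<T_0$, then the whole family $y_\epsilon$ converges to the solution of (11), and $\nu_t=\nu^{\bar y(t)}$.*

### 3.1 The eigenproblem

With $U$ as in (8), set $\Phi=U(\tau,x)/U(\tau,0)$ and $g=-\partial_\tau\ln U(\tau,0)$. These are time-dependent eigenelements:

$$
\partial_\tau\Phi+\partial_x\Phi-d\Phi+\eta b=g\Phi,\qquad\Phi(\tau,0)=1. \tag{12}
$$

**Lemma 3.3.** *For $\eta$ in a compact subset of $(0,\infty)$, we have $C^{-1}\le\Phi\le C$. The functions $\Phi$ and $g$ are bounded, together with their first two derivatives in $y$. The bounds do not depend on $L$ or on the environment.*

The proof is in Appendix 7.1. Since $U(\tau+L',\cdot)$ is comparable to its value at $x=0$, the comparison principle gives

$$
\Big|\int_\tau^{\tau+L'}g-L'\lambda_{L'}\big(y,\eta;I(\tau+\cdot)\big)\Big|\le C,\qquad \tau+L'\le L. \tag{13}
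$$

Hence $L\int\lambda_L\,d\nu$ is additive in $L$ up to a bounded error. So the limit (9) exists, and it is reached with an error $O(1/L)$. Since $L\lambda_L=\int_0^Lg$, it is bounded in $C^{1,1}$ as a function of $y$.

We apply this construction to the environment $I_\epsilon(\epsilon\tau)$, with $L=(T+1)/\epsilon$. We write $\Phi_\epsilon(t,x,y,\eta)$ and $g_\epsilon(t,y,\eta)$ for the result, and we omit $\eta$ when it equals $1$. Set

$$R=\iint\Phi_\epsilon m_\epsilon,\qquad\tilde m=\Phi_\epsilon m_\epsilon/R,\qquad k=b/\Phi_\epsilon\in[k_0,k_1],\quad k_0>0 .$$

The operator $\mathcal N_\epsilon$ is homogeneous and preserves mass. Therefore the probability density $\tilde m$ solves

$$
\epsilon\partial_t\tilde m+\partial_x\tilde m+k\tilde m=(g_\epsilon-\bar g)\tilde m,\qquad\tilde m(t,0,\cdot)=\mathcal N_\epsilon[\tilde B],\quad \tilde B=\int k\tilde m\,dx, \tag{14}
$$

where $\bar g=\iint g_\epsilon\tilde m=\epsilon\dot R/R$. The ecology now enters only through $k$ and $g_\epsilon$, which obey uniform bounds.

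### 3.2 Concentration

Let $\pi$ be the trait marginal of $\tilde m$, let $y_\epsilon$ be its mean, and set $v=\epsilon^{-1}\int|y-y_\epsilon|^2d\pi$. The measures $\pi$, $\mu_\epsilon$ and the law $\gamma$ of the parents are uniformly comparable. For a test function $\varphi(t,y)$,

$$
\epsilon\frac d{dt}\int\varphi\,d\pi=\int\big(\epsilon\partial_t\varphi+(g_\epsilon-\bar g)\varphi\big)d\pi+\int\varphi\,d\big(\mathcal N_\epsilon[\tilde B]-\tilde B\big). \tag{15}
$$

Reproduction preserves the mean, so

$$
\epsilon\dot y_\epsilon=\int(g_\epsilon-\bar g)(y-y_\epsilon)\,d\pi,\qquad|\dot y_\epsilon|\le Cv. \tag{16}
$$

Sexual reproduction changes the second moment by $\frac12(n\epsilon-\operatorname{Var}\gamma)$, and $\operatorname{Var}\gamma\ge c\operatorname{Var}\pi$. Hence

$$
\epsilon\dot v\le-cv+C+C\epsilon^{-1}\int|y-y_\epsilon|^3d\pi. \tag{17}
$$

Finally, Lemma 3.3 gives

$$
|g_\epsilon-\bar g|\le C_0\min(1,|y-y_\epsilon|)+C_0\sqrt{\epsilon v}. \tag{18}
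$$

#### 3.2.1 A priori estimate

Set $\sigma=sk_0/8$ and $\delta_0=\sigma/C_0$. Given $a,\omega>0$ and $\theta\in[1,2]$, let $\kappa_0$ be the value of $a\vartheta$ on the sphere of radius $\delta_0$. On an interval $[t_0,t_0+h]$ with $h\le\kappa_0/(2\omega)$, define

$$
\Theta=a\vartheta(y-y_\epsilon(t)),\qquad\kappa=\kappa_0-\omega(t-t_0),\qquad Z=\theta\Theta+\min(\Theta,\kappa). \tag{19}
$$

Set $W=e^{Z/\epsilon}$ and $J=\int W\,d\pi$.

**Proposition 3.4.** *There are constants $\omega,v_*,J_*,a_1>0$ with the following property. Fix $a\le a_1$. If $v(t_0)\le v_*$ and $J(t_0)\le J_*+1$, then, for small $\epsilon$,*

$$v\le v_*,\qquad J\le\max(J(t_0),J_*)\qquad\text{on }[t_0,t_0+h].$$

*For $t_0=0$, we have $v(0)\le v_*$ and $J(0)\le J_*$.*

*Proof.* By (5), $|y_\epsilon(0)-y^0_\epsilon|\le C\sqrt\epsilon$. Thus (6) bounds $v(0)$ and $J(0)$ uniformly for small $a$. We take $v_*$ and $J_*$ above these bounds, and we work up to the first time at which $v=v_*+1$ or $J=J_*+2$.

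*First step: the variance.* As $Z\ge\Theta$, the last term in (17) is $O(\sqrt\epsilon)$. If $v_*\ge(C+1)/c$, it follows that $v\le v_*$ for small $\epsilon$.

*Second step: the linear terms.* Let $F=\{\Theta>\kappa\}$ and $J_F=\int_FW\,d\pi$. The set $F$ contains $\{|y-y_\epsilon|>\delta_0\}$. Choose $a_1\le1/9$ so small that

$$3a|\dot y_\epsilon|\le\sigma,\qquad(1-s)e^{3a|\zeta|}\le1-\tfrac s2\quad\text{on }\operatorname{supp}M .$$

Then $\partial_tZ\le\sigma-\omega\mathbf 1_F$. Since $Z$ is $3a$-Lipschitz, the clonal term and the loss term in (15) add up to at most $-\frac s2\int W\,d\tilde B\le-4\sigma J$. With (18), we obtain

$$\epsilon\dot J\le-\sigma J+(C_0-\omega)J_F+k_1\,\mathbb EW(Y).$$

*Third step: the sexual term.* Write $Z_i=Z(Y_i)$. By (6),

$$Z(Y)\le\tfrac34(Z_1+Z_2)+\tfrac12|\xi|^2\quad\text{if }Y_1,Y_2\notin F,\qquad Z(Y)\le Z_1+\tfrac34Z_2+\tfrac12|\xi|^2\quad\text{if }Y_1\in F.$$

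Since $\mathbb Ee^{|\xi|^2/2\epsilon}=2^{n/2}$, this gives

$$\mathbb EW(Y)\le2^{n/2}\Big[\Big(\int W^{3/4}d\gamma\Big)^2+2\int_FW\,d\gamma\int W^{3/4}d\gamma\Big].$$

Now $Z\le\frac32a|y-y_\epsilon|^2$, so $\gamma(Z>\epsilon)\le Cav_*$. By Hölder's inequality,

$$\int W^{3/4}d\gamma\le e+\big(C(J_*+2)\big)^{3/4}(Cav_*)^{1/4}\le4,$$

if $a_1$ is small in terms of $J_*$ and $v_*$. Therefore $k_1\mathbb EW(Y)\le C_1(1+J_F)$, where $C_1$ does not depend on $J_*$, $v_*$ or $a$. We choose $\omega=C_0+C_1$ and $J_*\ge C_1/\sigma$, and only then $a_1$. It follows that $\epsilon\dot J\le-\sigma J+C_1$, which closes the estimate. ∎

*Proof of Theorem 3.1 (i).* Proposition 3.4 with $t_0=0$ gives the first claim.

For the second, repeat its proof with $Z=\Theta$, with $F$ empty, and with the comparable quantity $J=\iint Wm_\epsilon$. The first and third steps are unchanged. The second is replaced by a direct computation on (1):

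$$\epsilon\dot J\le\iint\Big(\partial_t\Theta-d+(1-s)\,b\max_{\operatorname{supp}M}e^{a|\zeta|}\Big)Wm_\epsilon+C\,\mathbb EW(Y)\le-\sigma'J+C_1'.$$

Here $\sigma'>0$ for small $a$, because $(1-s)\sup b<\inf d$. No restriction on the length of the interval is needed. ∎

#### 3.2.2 Convergence of the profile

*Proof of Theorem 3.1 (ii).* Any curve on which the population concentrates lies within $O(\sqrt\epsilon)$ of the mean $y_\epsilon$. So all moments of $z=(y-y_\epsilon)/\sqrt\epsilon$ are bounded, and $y_\epsilon$ is uniformly Lipschitz by (16).

Define the Hermite polynomials by $e^{p\cdot z-|p|^2/2}=\sum_\alpha \mathrm{He}_\alpha(z)p^\alpha/\alpha!$. Set

$$h_\alpha(t,x)=\int \mathrm{He}_\alpha(z)\,\tilde m\,dy,\qquad\bar k(t,x)=k(t,x,y_\epsilon(t)).$$

The functions $g_\epsilon-\bar g$ and $k-\bar k$ are $O(\sqrt\epsilon(1+|z|))$, and $\epsilon\partial_tz=O(\sqrt\epsilon)$. Hence (14) yields

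$$\epsilon\partial_th_\alpha+\partial_xh_\alpha+\bar kh_\alpha=O(\sqrt\epsilon)\quad\text{in }L^1(dx).$$

Sexual reproduction maps the generating function $\mathcal G(p)=\mathbb Ee^{p\cdot z-|p|^2/2}$, viewed as a formal series, to $\mathcal G(p/2)^2$. Clonal reproduction shifts $z$ by $O(\sqrt\epsilon)$. For $\alpha\ne0$, we deduce

$$h_\alpha(t,0)=c_\alpha\int\bar kh_\alpha\,dx+O\Big(\sqrt\epsilon+\sum_{0<|\alpha'|<|\alpha|}\|h_{\alpha'}\|_1\Big),\qquad c_\alpha=1-s+s\,2^{1-|\alpha|}.$$

We now use

$$\epsilon\frac d{dt}\|h_\alpha\|_1\le|h_\alpha(t,0)|-\int\bar k|h_\alpha|\,dx+C\sqrt\epsilon .$$

If $|\alpha|=1$, then $c_\alpha=1$ and $\int h_\alpha\,dx=0$. Thus $|\int\bar kh_\alpha|\le\int(\bar k-k_0)|h_\alpha|$, and the right-hand side is at most $-k_0\|h_\alpha\|_1+C\sqrt\epsilon$. If $|\alpha|\ge2$, then $c_\alpha<1$, which gives the damping term $-(1-c_\alpha)k_0\|h_\alpha\|_1$. By induction on $|\alpha|$,

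$$\|h_\alpha(t)\|_1\le C\big(\sqrt\epsilon+e^{-ct/\epsilon}\big),\qquad\alpha\neq0 .$$

To conclude, expand $P$ in Hermite polynomials, whose constant coefficient is $\mathbb EP(G)$. Then replace $\Phi_\epsilon(t,x,y)$ by $\Phi_\epsilon(t,x,y_\epsilon)$, at a cost $O(\sqrt\epsilon)$, and divide by it. ∎

#### 3.2.3 Convergence of the concentration point

*Proof of Theorem 3.1 (iii).* We first check that the age distributions are tight. Test (14) against $\min(x/X,1)$. The resulting integral $e_X(t)$ satisfies $\epsilon\dot e_X\le-k_0e_X+X^{-1}+C\sqrt\epsilon$. With (5), this gives tightness along any sequence $\epsilon\to0$. We may therefore extract the limits $\bar y$ and $\nu_t$.

The marginal $q_\epsilon(t+\epsilon\tau)$ solves (7) with the trait frozen at $y_\epsilon(t)$, up to errors $O(\sqrt\epsilon)$ in the equation and in the boundary condition. By Gronwall's lemma, for $\tau\le L$,

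$$
\big\|q_\epsilon(t+\epsilon\tau)-S_\tau^{y_\epsilon(t)}q_\epsilon(t)\big\|+\big|I_\epsilon(t+\epsilon\tau)-I^{y_\epsilon(t),q_\epsilon(t)}(\tau)\big|\le C_L\sqrt\epsilon. \tag{20}
$$

Let $f$ be bounded and Lipschitz on $\mathcal X$, and let $\chi\in C_c(0,T)$. A shift of time by $\epsilon\tau$ and (20) give

$$\int\chi(t)\int\big(f\circ S_\tau^{\bar y(t)}-f\big)\,d\nu_t\,dt=0 .$$

Using countably many $f$ and $\tau$, we find that $\nu_t$ is invariant for almost every $t$.

Next, average $g_\epsilon(\cdot,y,\eta)$ over $[t,t+\epsilon L]$. By (13) and (20), the result is

$$\lambda_L\big(y,\eta;I^{y_\epsilon(t),q_\epsilon(t)}\big)+O(1/L)+o(1).$$

Letting $\epsilon\to0$ and then $L\to\infty$, we obtain

$$
g_\epsilon(\cdot,y,\eta)\rightharpoonup\lambda\big(y,\eta;\bar y(\cdot),\nu_\cdot\big)\quad\text{in }L^\infty(0,T)\text{ weak-}\star. \tag{21}
$$

The gradients in $y$ converge in the same sense, because the second derivatives are bounded.

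Finally, the estimates on $h_\alpha$ for $|\alpha|=2$ show that the covariance matrix of $\pi$ is $\epsilon(\mathrm{Id}+O(\sqrt\epsilon+e^{-ct/\epsilon}))$. A Taylor expansion in (16) gives

$$\dot y_\epsilon=\nabla_yg_\epsilon(t,y_\epsilon)+O\big(\sqrt\epsilon+e^{-ct/\epsilon}\big).$$

Since $y_\epsilon\to\bar y$ uniformly and $\nabla_yg_\epsilon$ is Lipschitz in $y$, (10) follows. ∎

### 3.3 Case of a stable attractor

*Proof of Theorem 3.2.* Take a subsequence as above, and an interval $[0,T']$ on which its limit $\bar y$ stays in a compact subset of $O$. Let $\delta$ be given by (S), and set $D_\epsilon(t)=\operatorname{dist}(q_\epsilon(t),\mathcal A(\bar y(t)))$.

By (20) and the assumption on $q^0$, there is $L_0$ such that $D_\epsilon(\epsilon L_0)\le\delta$ for small $\epsilon$. Given $\delta'<\delta$, assumption (S) and (20) provide $L$ such that, for small $\epsilon$,

$$D_\epsilon(t)\le\delta\quad\Longrightarrow\quad D_\epsilon\le\delta'\ \text{ on }[t+\epsilon L,t+2\epsilon L].$$

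By iteration, $D_\epsilon(t)\to0$ for $t>0$. Hence $\nu_t$ is carried by $\mathcal A(\bar y(t))$, and it equals $\nu^{\bar y(t)}$. So $\bar y$ solves (11) as long as it stays in $O$. Uniqueness for (11) gives the conclusion. ∎

Unique ergodicity also implies that $\nu^{y'}$ is continuous in $y'$. Thus $\lambda(y,\eta;y')$ is continuous in $y'$, uniformly in $y$ and locally uniformly in $\eta$, because the convergence in (9) is uniform.

## 4. Case with an arbitrary rate of sex

When clonal births are frequent, a distant and exponentially rare trait may invade by itself. We therefore have to follow the tails of the population.

In this section, $0<s<1$, assumption (S) holds, and $\bar y$ solves (11). We write $\mu_\epsilon\asymp e^{w/\epsilon}$ if $w$ is upper semicontinuous and

$$\limsup\epsilon\ln\mu_\epsilon(E)\le\sup_Ew\ \text{ for closed }E,\qquad\liminf\epsilon\ln\mu_\epsilon(E)\ge\sup_Ew\ \text{ for open }E.$$

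We assume that $\mu_\epsilon(0)\asymp e^{u^0/\epsilon}$. By (5), $u^0\le-a_0\vartheta(\cdot-y^0)$.

### 4.1 The Hamilton–Jacobi equation

The effective Hamiltonian is the invasion exponent of a clone:

$$
H(t,y,p)=\lambda\big(y,(1-s)\hat M(p);\bar y(t)\big),\qquad\hat M(p)=\int e^{p\cdot\zeta}M(d\zeta). \tag{22}
$$

For $f$ bounded and Lipschitz, let $V_{t',t}f$ be the value at time $t'\le t$ of the bounded viscosity solution of

$$
-\partial_tV=H(t,y,-\nabla V) \tag{23}
$$

that equals $f$ at time $t$. It is well defined by Lemma 4.3 below. The cost for a clonal lineage to go from $(t',y')$ to $(t,y)$ is

$$A(t',y';t,y)=-\lim_{l\to\infty}V_{t',t}f_l(y'),\qquad f_l=-l\min(|\cdot-y|,1).$$

The limit is monotone.

We define $u:[0,T_0)\times\mathbb R^n\to[-\infty,+\infty]$ as the smallest function such that

- (a) $u(0,\cdot)\ge u^0$;
- (b) $u(t,\bar y(t))\ge0$;
- (c) $u(t,\cdot)\ge\mathcal Tu(t,\cdot)$;
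- (d) $u(t,y)\ge u(t',y')-A(t',y';t,y)$ for $t'\le t$.

Here $\infty-\infty=-\infty$. These conditions are stable under infimum, so $u$ exists. It is the minimal supersolution of the obstacle problem

$$
\min\{\partial_tu-H(t,y,\nabla u),\ u-\mathcal Tu\}=0 \tag{24}
$$

that satisfies (a) and (b). Minimality also holds on each $[0,T]$, since a competitor can be extended by $+\infty$. Set

$$T^*=\sup\big\{T<T_0:\ \text{for some }a>0,\ \ u(t,y)\le-a\vartheta(y-\bar y(t))\text{ on }[0,T]\times\mathbb R^n\big\}.$$

**Theorem 4.1.** *We have $T^*>0$. For every $T<T^*$, the population is concentrated on $[0,T]$, so that Theorems 3.1 and 3.2 apply. Moreover,*

$$\mu_\epsilon(t)\asymp e^{u(t,\cdot)/\epsilon},\qquad0<t<T^*.$$

*Conversely, if $T<T_0$ and $u(T,y)>0$ for some $y$, the population is not concentrated on $[0,T]$.*

**Corollary 4.2.**

*(i) If $T<T_0$ and $\sup_{t\le T,\,y}H(t,y,0)<0$, then $T^*\ge T$.*

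*(ii) Suppose that $\bar y\equiv y^0$, and write $H_0(y)=\lambda(y,1-s;y^0)$. If $\sup H_0>0$, concentration is lost in finite time.*

*(iii) Suppose that $\bar y\equiv y^0$, $M=\delta_0$ and $u^0\le-\frac12|y-y^0|^2$. Then*

$$T^*=\inf_{\{H_0>0\}}\frac{|y-y^0|^2}{2H_0(y)},$$

*and the population is not concentrated on $[0,T]$ for any $T>T^*$.*

### 4.2 The linear problem

Let $P_{t',t}$ be the backward solution operator of the dual clonal equation in the environment $I_\epsilon$:

$$\mathcal L\Psi:=\epsilon\partial_t\Psi+\partial_x\Psi-d\Psi+(1-s)\,b\int\Psi(t,0,y-\epsilon\zeta)\,M(d\zeta)=0 .$$

Duhamel's formula reads, with $\beta=\int B_\epsilon$,

$$
\iint\Psi\,m_\epsilon(t)=\iint(P_{t_0,t}\Psi)\,m_\epsilon(t_0)+\frac s\epsilon\int_{t_0}^t\beta(t')\,\mathbb E\big[(P_{t',t}\Psi)(0,Y)\big]\,dt'. \tag{25}
$$

**Lemma 4.3.**

*(i) The function $H$ is convex in $p$ and minimal at $p=0$. Equation (23) has a comparison principle for bounded semicontinuous sub- and supersolutions. The function $V_{t',t}f(y)$ is well defined and continuous in $(t',t,y)$.*

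*(ii) If the population is concentrated on $[0,T]$ with $T<T_0$, then $\epsilon\ln P_{t',t}e^{f/\epsilon}$ is bounded. It converges to $V_{t',t}f(y)$, uniformly in $x$ and in $0\le t'\le t\le T$, and locally uniformly in $y$.*

The proof is in Appendix 7.2. Two consequences of comparison will be needed.

First, $f+\int_{t'}^tH(\tau,\cdot,0)\,d\tau$ is a subsolution. Hence

$$
A(t',y;t,y)\le-\int_{t'}^tH(\tau,y,0)\,d\tau. \tag{26}
$$

Second, if $Z\ge0$ is a Lipschitz supersolution of (23), then

$$
Z(t,y)-Z(t',y')\le A(t',y';t,y). \tag{27}
$$

Indeed, for $C$ large, $\min\{Z(\tau,\cdot)-Z(t,y),\,C(t-\tau)\}$ is a bounded supersolution. At $\tau=t$, it lies above $f_l$ for large $l$.

### 4.3 The semi-relaxed limits

Suppose that the population is concentrated on $[0,T]$, with $T<T_0$. For a ball $E$, put $\ell(t,E)=\liminf\epsilon\ln\mu_\epsilon(t,E)$. Define

$$\underline w(t,y)=\inf_{\delta>0}\ \liminf_{t'\to t,\ t'\in(0,T]}\ \ell\big(t',B(y,\delta)\big).$$

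**Lemma 4.4.** *We have $u\le\underline w\le0$ on $[0,T]\times\mathbb R^n$.*

*Proof.* The total mass is bounded, so $\underline w\le0$. We check (a)–(d) for $\underline w$.

The death rate is bounded, so

$$
\mu_\epsilon(t',E)\ge e^{-C(t'-t)/\epsilon}\mu_\epsilon(t,E),\qquad t\le t'. \tag{28}
$$

This gives (a). Concentration gives (b).

For (c), count the sexual births during $[t,t+\epsilon]$ from parents in $B(y_1,\delta)$ and $B(y_2,\delta)$, with $\xi$ within $\delta$ of $y-\frac{y_1+y_2}2$. With (28), we obtain for $t'>t$

$$\ell(t',B(y,3\delta))\ge\ell(t,B(y_1,\delta))+\ell(t,B(y_2,\delta))-\big|y-\tfrac{y_1+y_2}2\big|^2-C(t'-t).$$

Let $t$ and $t'$ tend to the same limit, and then let $\delta\to0$.

For (d), drop the last term in (25), take $\Psi=e^{f_l/\epsilon}$, and use $\Psi\le\mathbf 1_{B(y,\delta)}+e^{-l\delta/\epsilon}$ for $\delta\le1$. Lemma 4.3 gives, for $t'<t$,

$$\max\Big\{\liminf_{\tau\to t}\ell(\tau,B(y,\delta)),\,-l\delta\Big\}\ge\underline w(t',y')+V_{t',t}f_l(y')\ge\underline w(t',y')-A(t',y';t,y).$$

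Let $l\to\infty$, and then $\delta\to0$. The case $t'=t$ is trivial. Minimality of $u$ concludes the proof. ∎

By (28), $\ell(t,B(y,\delta))\ge\underline w(t,y)$ for $t>0$. So Lemma 4.4 gives the lower bound on open sets. It also proves the last assertion of Theorem 4.1.

Suppose next that the conclusion of Proposition 3.4 holds on $\mathcal J=[t_0,t_0+h]\subset[0,T]$. On this interval, define the upper semicontinuous function

$$\overline w(t,y)=\inf_{\delta>0}\ \limsup_{\epsilon\to0}\ \sup_{t'\in\mathcal J,\ |t'-t|\le\delta}\epsilon\ln\mu_\epsilon\big(t',B(y,\delta)\big).$$

From now on, $\Theta$ and $Z$ in limiting statements are given by (19) with $\bar y$ in place of $y_\epsilon$. The bound on $J$ implies that $\overline w\le-Z$ and that the measures $\mu_\epsilon(t)$ are exponentially tight.

We also suppose that the upper bound on closed sets holds at time $t_0$, with an upper semicontinuous function $w_0\le u(t_0,\cdot)$ whose superlevel sets are compact.

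**Lemma 4.5.** *If $\overline w(t,y)>-\infty$, then either $\overline w(t,y)\le u(t,y)$, or there are $t'\in[t_0,t]$ and $y_1,y_2,\xi$ such that*

$$
\overline w(t,y)\le\overline w(t',y_1)+\overline w(t',y_2)-|\xi|^2-A\big(t',\tfrac{y_1+y_2}2+\xi;t,y\big). \tag{29}
$$

*Proof.* Apply (25) with $\Psi=e^{f_l/\epsilon}$, along sequences $\epsilon\to0$ and $t_\epsilon\to t$ that realize $\overline w(t,y)$. Bound the time integral by the supremum of its integrand, and extract a convergent sequence of almost maximizing times.

We have $\gamma\le C\mu_\epsilon$. By exponential tightness, Lemma 4.3 and Laplace's upper bound, $\overline w(t,y)$ is at most the larger of

$$\sup_{y'}\big[w_0(y')+V_{t_0,t}f_l(y')\big]$$

and

$$\sup_{t',y_1,y_2,\xi}\Big[\overline w(t',y_1)+\overline w(t',y_2)-|\xi|^2+V_{t',t}f_l\big(\tfrac{y_1+y_2}2+\xi\big)\Big].$$

The functions in brackets are upper semicontinuous, have compact superlevel sets, and decrease with $l$. Therefore the maxima converge to the maxima of the limits as $l\to\infty$. The first limit is at most $u(t,y)$ by (d). The second gives (29). ∎

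### 4.4 Uniqueness result

The operator $\mathcal T$ doubles additive errors, so the usual comparison argument fails for (24). Indeed, $-\frac12\operatorname{dist}(y,E)^2$ is a fixed point of $\mathcal T$ for every closed convex set $E$. We use the barrier $Z$ to rule out this loss of uniqueness.

**Proposition 4.6.** *We have $\overline w\le u$ on $\mathcal J\times\mathbb R^n$.*

*Proof. First step: $Z$ is a supersolution of (23).* Since $R$ is bounded above and below, $\bar g=\epsilon\dot R/R\rightharpoonup0$. Thus (18) and (21) give

$$\lambda(y,1;\bar y)\le C_0\min(1,|y-\bar y|).$$

The inequality $b\ge k_0\Phi$ and a comparison in (12) give

$$\lambda(y,1-\tfrac s2;\bar y)\le\lambda(y,1;\bar y)-4\sigma .$$

For $|p|\le3a$, we have $(1-s)\hat M(p)\le1-\frac s2$. Hence, for such $p$,

$$H(t,y,p)\le C_0\min(1,|y-\bar y|)-4\sigma .$$

Now $Z$ is the minimum of the two $C^1$ functions $(\theta+1)\Theta$ and $\theta\Theta+\kappa$. Where the first is active, $|y-\bar y|\le\delta_0$ and its time derivative is at most $\sigma$. The time derivative of the second is at most $\sigma-\omega\le\sigma-C_0$. In both cases $\partial_tZ+H(t,y,-\nabla Z)\le0$. So (27) applies to $Z$.

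*Second step: strict subadditivity.* At a fixed time, (6) gives

$$
Z\big(\tfrac{y_1+y_2}2+\xi\big)\le Z(y_1)+Z(y_2)+|\xi|^2-\tfrac14\big(\Theta(y_1)+\Theta(y_2)\big). \tag{30}
$$

*Third step: the genealogy.* Suppose that $\overline w>u$ at a point $X=(t,y)$. We build a binary tree with root $X$. A node at which $\overline w\le u$ is a leaf. Any other node $X'$ has two parents $X_1=(t',y_1)$ and $X_2=(t',y_2)$, given by Lemma 4.5.

Set $D=\overline w-u$ and $\Sigma=-\overline w-Z\ge0$. Combining (29) with (c) and (d), we get

$$D(X')\le D(X_1)+D(X_2).$$

Combining (29) with (27) and (30), we get

$$\Sigma(X')\ge\Sigma(X_1)+\Sigma(X_2)+\tfrac14\big(\Theta(X_1)+\Theta(X_2)\big).$$

By the second inequality, the sum of $\Theta$ over all ancestors of $X$ is at most $4\Sigma(X)<\infty$. Hence the sum of $\Theta$ over the $j$-th generation tends to $0$ as $j\to\infty$. The same is true of the sum of $|y'-\bar y(t')|^2$, since $\vartheta$ is quadratic near the origin.

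On the other hand, (b) and (c) give $u(t',y')\ge-|y'-\bar y(t')|^2$. Thus $D(t',y')\le|y'-\bar y(t')|^2$. Iterating the first inequality, and using $D\le0$ at the leaves, we obtain

$$D(X)\le\sum_{\text{generation }j}|y'-\bar y(t')|^2\longrightarrow0 .$$

This is a contradiction. ∎

Together with Lemma 4.4, this shows that $u=\underline w=\overline w$ on $(t_0,t_0+h]$.

*Proof of Theorem 4.1.* On a first interval $[0,h]$, Proposition 3.4 and Lemma 4.4 give $u\le\underline w\le-\Theta$. Hence $T^*>0$.

Let $T<T^*$, so that $u\le-a_*\vartheta(y-\bar y)$ on $[0,T]$ for some $a_*>0$. Fix $a\le\min(a_1,a_*/4)$ and a step $h\le\kappa_0/(2\omega)$ that divides $T$. Put $t_j=jh$. On $[t_j,t_{j+1}]$, we use the weight $Z_j$ of (19) with $t_0=t_j$ and $\theta=1+2^{-j}$. We prove by induction that, on this interval,

$$v\le v_*,\qquad J\le J_*+o(1),\qquad\overline w\le u .$$

For $j=0$, this follows from Propositions 3.4 and 4.6, with $w_0=u^0$.

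Assume it for $j$. At time $t_{j+1}$, we have $Z_{j+1}\le Z_j$ on $\{\Theta\le\kappa_0/2\}$ and on $\{\Theta\ge2^{j+1}\kappa_0\}$. The remaining region is bounded, and there $Z_{j+1}\le3\Theta$ while $\overline w\le u\le-4\Theta$. Its contribution to the new value of $J$ is therefore exponentially small. Proposition 3.4 then applies on the next interval. So does Proposition 4.6, with $w_0=\overline w(t_{j+1},\cdot)$ taken from the previous step.

After finitely many steps, we have concentration on $[0,T]$. The upper bound on closed sets follows from $\overline w\le u$ and exponential tightness. The lower bound and the converse were obtained from Lemma 4.4. ∎

*Proof of Corollary 4.2.* (i) For small $a$, the function $Z=a\vartheta(y-\bar y(t))$ is a supersolution of (23) on $[0,T]$. By (6) and (27), $-Z$ satisfies (a)–(d). Hence $u\le-Z$.

(ii) Take $y^0=0$ for simplicity. For $\theta\ge0$,

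$$\mathcal T\big(-\tfrac\theta2|y|^2\big)=-\tfrac{\theta}{1+\theta}|y|^2 .$$

Iterating from $u\ge-|y|^2$, we get $u\ge-\frac12|y|^2$. By (d) and (26),

$$u(t,y)\ge-\tfrac12|y|^2+tH_0(y).$$

If $H_0(y)>0$, this becomes positive, and Theorem 4.1 applies.

(iii) Let $T_1$ be the infimum in the statement. The last inequality shows that $T^*\le T_1$, and that concentration fails on $[0,T]$ for $T>T_1$. As $M=\delta_0$, the cost $A$ equals $-(t-t')H_0(y)$ if $y'=y$, and $+\infty$ otherwise. So $-\frac12(1-t/T_1)|y|^2$ satisfies (a)–(d) for $t<T_1$. It lies above $u$, and hence $T^*\ge T_1$. ∎

## 5. Examples

*Uniform competition.* Take the rates $b(x,y)$ and $d(x,y)+\rho$, as in [23], with $b$ and $d$ bounded. The resident converges to an equilibrium. In the notation of [23],

$$\lambda(y,\eta;y')=\Lambda(y',1)-\Lambda(y,\eta).$$

Thus (11) becomes Lande's equation $\dot{\bar y}=-\nabla_y\Lambda(\bar y,1)$ of [18]. Up to the term $-\rho(t)$, (22) is the Hamiltonian of [23] with fertility multiplied by $1-s$.

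*The critical rate of sex.* Suppose that $y^0$ is a rest point of (11) and that the resident is at an equilibrium, with environment $I^*$. The expected number of offspring of an individual of trait $y$ is

$$R_0(y)=\int_0^\infty b(x,y,I^*)\,e^{-\int_0^xd(x',y,I^*)dx'}dx .$$

By the Euler–Lotka equation, $H_0(y)$ has the sign of $(1-s)R_0(y)-1$. Corollary 4.2 thus gives the threshold

$$s_c=1-\frac1{\sup_yR_0(y)}.$$

Above it, the population stays concentrated at $y^0$ on every bounded time interval, even if $y^0$ is a fitness minimum. Below it, clones invade in finite time. A related transition between recombination and clonal selection is described in [21].

*Cycles.* Take $n=1$, $\psi=(1,e^{-x})$, and rates that do not depend on age. The mass $\rho$ and the ratio $r=\rho^{-1}\int e^{-x}q\,dx$ solve

$$\dot\rho=(b-d)\rho,\qquad\dot r=b-(1+b)r .$$

Since $b$ and $d$ are free functions of $(\rho,r)$, every small smooth vector field on a compact subset of $(0,\infty)\times(0,1)$ arises in this way. Choose one with a hyperbolic stable cycle around an unstable equilibrium. Then replace $d$ by $d-f(\rho,r)\tanh y$, with $f$ supported in that compact set.

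The normalized age profile forgets its initial value exponentially fast, so (S) holds near $y^0=0$ for $q^0$ in the basin of the cycle. The selection gradient at $0$ is the time average of $f$ over the cycle. Its sign can be opposite to that of $f$ at the equilibrium. An analysis at equilibrium then predicts the wrong direction of evolution.

## 6. Conclusion

With sexual reproduction, the canonical equation holds in age-structured populations under a general ecological feedback, and its fitness is the invasion exponent. It holds for all times when sex is frequent enough. For an arbitrary rate of sex, it holds up to a time determined by the obstacle problem (24).

Several questions remain open here. Our estimates degenerate as $s\to0$, so they do not cover the purely asexual model. They use bounded rates and a fertility bounded below. When the resident has several invariant measures and (S) fails, we do not determine which one appears in (10). Finally, we do not describe the population after $T^*$.

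## 7. Appendices

### 7.1 Proof of Lemma 3.3

*Bounds on $\Phi$.* Set

$$\ell_\tau(x,a)=\exp\Big(-\int_0^ad\big(x+a',y,I(\tau+a')\big)\,da'\Big).$$

Integration along characteristics gives

$$U(\tau,x)=\ell_\tau(x,L-\tau)+\eta\int_0^{L-\tau}b\big(x+a,y,I(\tau+a)\big)\,\ell_\tau(x,a)\,U(\tau+a,0)\,da .$$

By (3), $\ell_\tau(x,a)\le C\ell_\tau(0,a)$, and $b$ is bounded above and below. Hence $U(\tau,x)\le CU(\tau,0)$.

For $a\le\min(1,L-\tau)$, it follows that

$$U(\tau,0)\le C\sup_xU(\tau+a,x)\le CU(\tau+a,0).$$

If $L-\tau\ge1$, the integral formula then gives $U(\tau,x)\ge cU(\tau,0)$. If $L-\tau\le1$, this bound is immediate. In particular, $k=\eta b/\Phi$ lies between two positive constants $k_0$ and $k_1$.

*Derivatives of $\Phi$.* Suppose that

$$(\partial_\tau+\partial_x)\phi+k\big(\phi(\tau,0)-\phi\big)=f,\qquad\phi(L,\cdot)=0 .$$

Let $e(\tau)$ solve $\dot e+k_0(\phi(\tau,0)-e)=0$ with $e(L)=0$. Then $\tilde\phi=\phi-e$ satisfies

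$$(\partial_\tau+\partial_x)\tilde\phi+(k-k_0)\big(\tilde\phi(\tau,0)-\tilde\phi\big)-k_0\tilde\phi=f .$$

The maximum principle gives $|\tilde\phi|\le\|f\|_\infty/k_0$. Therefore

$$|\phi(\tau,x)-\phi(\tau,0)|\le2\|f\|_\infty/k_0 .$$

Now $\ln U$ solves $(\partial_\tau+\partial_x)\ln U=d-\eta b/\Phi$. Its first derivatives in $y$ solve an equation of the above form, with $f=\partial_yd-\eta\,\partial_yb/\Phi$. So $\nabla_y\ln\Phi$ is bounded. Its second derivatives solve the same equation, with a source that is bounded in terms of $\nabla_y\ln\Phi$. So $D_y^2\ln\Phi$ is bounded.

*Bounds on $g$.* The function $\chi=\partial_x\ln U$ solves

$$(\partial_\tau+\partial_x)\chi-k\chi=\partial_xd-\eta\,\partial_xb/\Phi,\qquad\chi(L,\cdot)=0 .$$

The coefficients are bounded in $C^2_y$, and $k\ge k_0$. Integration along characteristics shows that $\chi$ is bounded in $C^2_y$. The same holds for $g=(\chi-d+\eta b)|_{x=0}$. ∎

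### 7.2 Proof of Lemma 4.3

*Properties of $H$.* The solution of (8) is a power series in $\eta$ with nonnegative coefficients. Hence $\lambda$ is convex and nondecreasing in $\ln\eta$. Comparison with functions of $\tau$ alone gives $b_0\eta-C\le\lambda\le C\eta+C$.

The function $\ln\hat M$ is convex, Lipschitz and nonnegative, and it vanishes at $0$. So $H$ is convex in $p$, minimal at $p=0$, and satisfies

$$c\hat M-C\le H\le C\hat M .$$

For $t$ in a compact subset of $[0,T_0)$, it is uniformly continuous on every set $\{\hat M(p)\le K\}$, by Lemma 3.3 and the remark that ends Section 3.

*Comparison.* Fix $r\in(0,1)$. We claim that, uniformly in $p$,

$$H(t,y,p+p')\le rH(t',y',p/r)+C(1-r)+o(1)\quad\text{as }|t-t'|+|y-y'|+|p'|\to0 .$$

If $\hat M(p)$ is large, this follows from the two-sided bound on $H$ and Jensen's inequality $\hat M(p/r)\ge\hat M(p)^{1/r}$. Otherwise it follows from uniform continuity and convexity.

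Let $V_1$ be a bounded subsolution and $V_2$ a bounded supersolution, ordered at the final time. The function $rV_2$ is a supersolution for the Hamiltonian $rH(t,y,p/r)$. With the claim, the usual doubling of variables [3], with a small multiple of $\vartheta(y)$ as penalization, gives $V_1\le rV_2+C'(1-r)$. Let $r\to1$.

Perron's method, with the barriers $f\pm C(t-t')$, gives a continuous solution. These barriers and comparison also give continuity in the final time.

*Convergence.* We use the perturbed test function method [10]. Let $t_\epsilon\to t$ and $\Psi_\epsilon(t')=P_{t',t_\epsilon}e^{f/\epsilon}$. The functions $e^{(f\pm C(t_\epsilon-t'))/\epsilon}$ are barriers for $\mathcal L$. So the semi-relaxed limits $\underline V$ of $\inf_x\epsilon\ln\Psi_\epsilon$ and $\overline V$ of $\sup_x\epsilon\ln\Psi_\epsilon$ are bounded, and both equal $f$ at time $t$.

Suppose that $\underline V-\varphi$ has a strict local minimum, equal to $0$, at $(t_1,y_1)$ with $t_1<t$. Put $p_1=-\nabla\varphi(t_1,y_1)$, and assume that

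$$\partial_t\varphi(t_1,y_1)+H(t_1,y_1,p_1)>0 .$$

Set $\eta_1=(1-s)\hat M(p_1)$ and

$$G_\epsilon(t')=\int_{t_1}^{t'}\big[H(\tau,y_1,p_1)-g_\epsilon(\tau,y_1,\eta_1)\big]d\tau,\qquad\tilde\Psi=\Phi_\epsilon(t',x,y,\eta_1)\,e^{(\varphi+G_\epsilon)/\epsilon}.$$

By (21) and Theorem 3.2, $G_\epsilon\to0$ uniformly. By (12) and Lemma 3.3,

$$\mathcal L\tilde\Psi/\tilde\Psi=\partial_t\varphi(t_1,y_1)+H(t_1,y_1,p_1)+o(1),$$

uniformly in $x$, as $\epsilon\to0$ and $(t',y)\to(t_1,y_1)$. So $\tilde\Psi$ is a subsolution in a small cylinder around $(t_1,y_1)$.

Since the minimum is strict, there is $\delta>0$ such that $\Psi_\epsilon\ge e^{\delta/\epsilon}\tilde\Psi$ at the final time of the cylinder and on a lateral layer of fixed width, for small $\epsilon$. Mutation steps are $O(\epsilon)$, so the comparison principle for $\mathcal L$ extends this inequality to the whole cylinder. This contradicts $\underline V(t_1,y_1)=\varphi(t_1,y_1)$.

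Hence $\underline V$ is a supersolution of (23). In the same way, $\overline V$ is a subsolution. By comparison, both equal $V_{\cdot,t}f$. As the sequence $t_\epsilon$ was arbitrary, this proves (ii). ∎
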